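\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{stheorem}{Theorem}\numberwithin{stheorem}{subsection}
\newtheorem{sdefinition}[stheorem]{Definition}
\newtheorem{snotation}[stheorem]{Notation}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\conj}{\operatorname{conj}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Alt}{\mathcal{A}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\e}{\mathrm{e}}

\begin{document}

\title{Fibers of automorphic word maps and composition factors via orbit counting}
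\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $w$ be a nonempty reduced word in $d$ variables. Bors proved that if a word map, or more generally an automorphic word map, of $w$ on a finite group $G$ has a fiber of size at least $\rho|G|^d$, then the alternating composition factors of $G$ have bounded order and the classical ones have bounded rank, explicitly in terms of $w$ and $\rho$. We give a short proof of this theorem, with better bounds. The Cauchy--Schwarz inequality bounds all fibers in terms of numbers of orbits on tuples, and crude counts of orbits on colorings and on subspaces finish the argument.
\end{abstract}

\section{Introduction}\label{sec1}

\subsection{Motivation and main result}

A reduced word $w$ in the variables $X_1,\ldots,X_d$ defines, by substitution, a word map $G^d\rightarrow G$ on every group $G$. Larsen and Shalev \cite[Theorem 1.1]{LS12} showed that if $w$ is nonempty and $S$ is a large nonabelian finite simple group, then all fibers of this map on $S$ have size at most $|S|^{d-\eta}$, where $\eta=\eta(w)>0$. Bors \cite{Bor17} went on to show that a large fiber on an arbitrary finite group restricts the composition factors of that group. His result applies to the following wider class of maps.

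\begin{sdefinition}\label{autDef}
Let $w=X_{\iota(1)}^{\epsilon_1}\cdots X_{\iota(l)}^{\epsilon_l}$, with $\epsilon_j=\pm1$, be a reduced word of length $l\geq1$ in which each of $X_1,\ldots,X_d$ occurs, and let $G$ be a finite group.
\begin{enumerate}
\item An \emph{automorphic word map} of $w$ on $G$ is a map of the form
\[
G^d\rightarrow G,\qquad(g_1,\ldots,g_d)\mapsto\alpha_1(g_{\iota(1)})^{\epsilon_1}\cdots\alpha_l(g_{\iota(l)})^{\epsilon_l},
\]
where $\alpha_1,\ldots,\alpha_l\in\Aut(G)$.
\item We write $\p_w(G)$ for the largest value of $|\Phi|/|G|^d$, where $\Phi$ runs through all fibers of all these maps.
\end{enumerate}
\end{sdefinition}

The purpose of this paper is to give a simple proof of the main theorem of \cite{Bor17}.

\begin{stheorem}[{Bors \cite[Theorems 1.1.2 and 1.2.2]{Bor17}}]\label{borsTheo}
Let $w$ be as above, put $M':=\sum_{j=0}^{2l+2}(2l(l+1))^j$, and let $\rho\in(0,1]$. Suppose that $G$ is a finite group with $\p_w(G)\geq\rho$, as is the case when the ordinary word map has a fiber of size at least $\rho|G|^d$. Let $S$ be a composition factor of $G$.
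\begin{enumerate}
\item If $S$ is an alternating group, then
\[
|S|\leq\max\{\lceil256l^{16}\e^{16M'l-2}\rceil!,\ \rho^{-16M'}\}.
\]
\item If $S$ is a simple group of Lie type of untwisted Lie rank $r$, then
\[
r\leq\max\{72(l+1)^2l^2,\ \sqrt{72(l+1)^2l^2\log_2(\rho^{-1})}\}.
\]
\end{enumerate}
\end{stheorem}

The proof in \cite{Bor17} first reduces from $G$ to a power $S^t$ by counting coset by coset, then to $S$ by introducing auxiliary words, and then to a symmetric group or an isometry group. There it adapts the method of \cite{LS12}: many points are followed through the letters of $w$, and one analyzes where their trajectories first become dependent. This is done separately for permutations, for isometries of forms and for general linear groups.

Larsen and Shalev \cite{LS18} later obtained fiber bounds for all large nonabelian composition factors. For alternating groups and groups of large rank, they rely on \cite[Theorem 3.1.2]{Bor17}. For ordinary words in classical groups, sharper versions of the trajectory method are due to Liebeck and Shalev \cite{LiS19} and to Eberhard and Jezernik \cite[Sections 3 and 4]{EJ22}.

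\subsection{Main ideas and overview of the paper}

We will deduce Theorem \ref{borsTheo} from the following stronger statement.

\begin{stheorem}\label{mainTheo}
Let $w$ be as in Definition \ref{autDef}, and let $S$ be a composition factor of the finite group $G$.
\begin{enumerate}
\item If $S$ is the alternating group of degree $n\geq2^{10dl}$, then $\p_w(G)\leq|S|^{-1/(4l)}$.
\item If $S$ is a classical group whose natural module $\IF_q^n$ has dimension $n\geq18l^2$, then $\p_w(G)\leq q^{-n^2/(144l^2)}\leq|S|^{-1/(144l^2)}$.
\end{enumerate}
\end{stheorem}

The idea is to follow just one point through $w$, but to take it from a very large set $\Delta$. Summing over all possible trajectories and applying the Cauchy--Schwarz inequality bounds $\p_w(G)$ in terms of $|\Delta|$ and the numbers of orbits on tuples from $\Delta$, with no analysis of dependencies. These orbit numbers do not involve the automorphisms $\alpha_j$, they are multiplicative in direct products, and they can only decrease when the acting group is enlarged. We can therefore apply the bound to $G$ itself, and no comparison of fibers in different groups is needed.

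The principle that orbits on tuples control the values of words is not new, and the work closest to ours in method is that of Shomroni and Ta Shma \cite{ST26}. In connection with a conjecture of Reiter, they bound the expected number of fixed points of an ordinary word in a permutation action by a number of orbits on tuples \cite[inequality (2.19)]{ST26}. They also point out that, as a consequence, the probability of $w=1$ tends to $0$ in almost simple groups of growing rank. Our Lemma \ref{mainLem}(1) is a variant of their inequality which allows automorphisms and arbitrary fibers. Our contribution is to show that this variant, applied to suitable sets, gives the whole of Theorem \ref{borsTheo}. The double counting of group elements together with trajectories goes back at least to \cite{LS12}, and the use of a characteristic section $S^t$ is taken from \cite{Bor17}.

The paper is organized as follows:
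\begin{enumerate}
\item Section \ref{sec2} bounds $\p_w(G)$ in terms of orbit numbers of a composition factor of $G$.
\item Section \ref{sec3} estimates these numbers for alternating and classical groups.
\item Section \ref{sec4} combines the two to prove Theorems \ref{mainTheo} and \ref{borsTheo}.
\item Section \ref{sec5} contains remarks on multiplicities and on the quality of the exponents.
\end{enumerate}
Apart from standard facts about finite groups, which are stated where they are needed, the proof is self-contained.

\subsection{Notation}

The word $w$ is fixed as in Definition \ref{autDef}, and $m_i$ is the number of occurrences of $X_i^{\pm1}$ in it. Thus $m_1+\cdots+m_d=l$ and $d\leq l$. The symmetric and alternating groups of degree $n$ are $\Sym_n$ and $\Alt_n$, and $\conj(g)$ is the automorphism $x\mapsto gxg^{-1}$. All actions are on the left.

\begin{snotation}
Let $G$ be a finite group.
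\begin{enumerate}
\item An \emph{$\Aut(G)$-set} is a nonempty finite set $\Delta$ with an action of $\Aut(G)$. We let $g\in G$ act on $\Delta$ as $\conj(g)$. For $\alpha\in\Aut(G)$, the element $\alpha(g)$ then acts as $\alpha\circ\conj(g)\circ\alpha^{-1}$.
\item We write $o_m(G,\Delta)$ for the number of orbits of $G$ in its diagonal action on $\Delta^m$, so that $o_m(G,\Delta)=\sum_{A\in\Delta^m}|GA|^{-1}$.
\item We put
\[
\theta_w(G,\Delta):=|\Delta|^{-1/2}\prod_{i=1}^d o_{m_i}(G,\Delta).
\]
\end{enumerate}
\end{snotation}

\section{A basic bound for automorphic word maps}\label{sec2}

We use the Cauchy--Schwarz inequality in the following form, which is a special case of Finner's inequality \cite{Fin92}.

\begin{lemma}\label{csLem}
Let $v_0,\ldots,v_l$ be variables ranging over a finite set $\Delta$. Let $f_1,\ldots,f_p$ be nonnegative functions, each of a specified subset of these variables, such that every variable belongs to exactly two of the functions. Then
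\[
\sum_{v_0,\ldots,v_l}f_1\cdots f_p\leq\|f_1\|\cdots\|f_p\|,
\]
where $\|f_u\|^2$ is the sum of $f_u^2$ over all values of the variables of $f_u$.
\end{lemma}

\begin{proof}
Suppose that the variable $v$ belongs to $f_1$ and $f_2$, say. Then $\sum_vf_1f_2\leq f_1'f_2'$, where $f_u':=(\sum_vf_u^2)^{1/2}$ is a function of the other variables of $f_u$ and $\|f_u'\|=\|f_u\|$. So we may eliminate the variables one at a time. At the end, each function has become a constant, equal to its norm.
\end{proof}

\begin{lemma}\label{mainLem}
Let $G$ be a finite group.
\begin{enumerate}
\item For every $\Aut(G)$-set $\Delta$, we have $\p_w(G)\leq\theta_w(G,\Delta)$.
\item For every nonabelian composition factor $S$ of $G$ and every $\Aut(S)$-set $\Delta$, we have $\p_w(G)\leq\theta_w(S,\Delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1): Let $\Phi$ be the fiber of $h\in G$ under the automorphic word map given by $\alpha_1,\ldots,\alpha_l$. We count the solutions $(g_1,\ldots,g_d,v_0,\ldots,v_l)\in G^d\times\Delta^{l+1}$ of
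\begin{equation}\label{pathEq}
v_0=hv_l,\qquad v_{j-1}=\alpha_j(g_{\iota(j)})^{\epsilon_j}v_j\quad(j=1,\ldots,l).
\end{equation}
Every choice of $(g_1,\ldots,g_d)\in\Phi$ and $v_l\in\Delta$ extends to a solution, so there are at least $|\Phi||\Delta|$ solutions.

Now fix $v_0,\ldots,v_l$ instead. The equation with index $j$ says that $g_{\iota(j)}a_j=b_j$, where
\[
(a_j,b_j):=\begin{cases}(\alpha_j^{-1}v_j,\ \alpha_j^{-1}v_{j-1}),&\text{if }\epsilon_j=+1,\\(\alpha_j^{-1}v_{j-1},\ \alpha_j^{-1}v_j),&\text{if }\epsilon_j=-1.\end{cases}
\]
Collect these points into the $m_i$-tuples $A_i:=(a_j)_{\iota(j)=i}$ and $B_i:=(b_j)_{\iota(j)=i}$. The condition on $g_i$ is then $g_iA_i=B_i$. The proportion of elements of $G$ satisfying it is $|GA_i|^{-1}=|GB_i|^{-1}$ if the two tuples lie in the same orbit, and $0$ otherwise. In both cases, it is at most $|GA_i|^{-1/2}|GB_i|^{-1/2}$. Hence
\begin{equation}\label{sumEq}
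\frac{|\Phi||\Delta|}{|G|^d}\leq\sum_{v_0,\ldots,v_l}\mathbf{1}[v_0=hv_l]\prod_{i=1}^d|GA_i|^{-1/2}|GB_i|^{-1/2}.
\end{equation}

We check that each variable belongs to exactly two of the $2d+1$ factors on the right. Each of $v_0$ and $v_l$ appears in the indicator function and in one entry of one tuple. For $0<j<l$, the variable $v_j$ appears in two entries:
\begin{itemize}
\item one in $A_{\iota(j)}$ or $B_{\iota(j)}$, according as $\epsilon_j$ is $+1$ or $-1$;
\item one in $B_{\iota(j+1)}$ or $A_{\iota(j+1)}$, according as $\epsilon_{j+1}$ is $+1$ or $-1$.
\end{itemize}
These entries could lie in the same tuple only if $\iota(j)=\iota(j+1)$ and $\epsilon_j=-\epsilon_{j+1}$, which is impossible because $w$ is reduced.

In particular, the entries of $A_i$ are images of $m_i$ distinct variables under fixed permutations of $\Delta$, so $A_i$ runs exactly once through $\Delta^{m_i}$ as these variables vary. The factor $|GA_i|^{-1/2}$ therefore has squared norm $o_{m_i}(G,\Delta)$, and so does $|GB_i|^{-1/2}$. The indicator function has squared norm $|\Delta|$. By Lemma \ref{csLem}, the right-hand side of Formula (\ref{sumEq}) is at most $|\Delta|^{1/2}\prod_io_{m_i}(G,\Delta)$. Dividing by $|\Delta|$ gives the claim.

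For (2): The factors of a maximal chain of characteristic subgroups of $G$ are characteristically simple, hence direct powers of simple groups \cite[3.3.15]{Rob96}. By the Jordan--H\"older theorem, one of them, say $K/L$, is isomorphic to $S^t$ for some $t\geq1$. We have $\Aut(S^t)=\Aut(S)\wr\Sym_t$ \cite[3.3.20]{Rob96}. This group acts on $\Delta^t$, with $\Aut(S)^t$ acting coordinatewise and $\Sym_t$ permuting the coordinates. The homomorphism $\Aut(G)\rightarrow\Aut(K/L)$ thus makes $\Delta^t$ an $\Aut(G)$-set.

The subgroup $K$ acts on $\Delta^t$ as $S^t$ does, coordinatewise, and so it has exactly $o_m(S,\Delta)^t$ orbits on $(\Delta^t)^m$. The group $G$ has at most as many. By (1),
\[
\p_w(G)\leq\theta_w(G,\Delta^t)\leq\theta_w(S,\Delta)^t.
\]
Since $\p_w(G)\leq1$, it follows that $\p_w(G)\leq\p_w(G)^{1/t}\leq\theta_w(S,\Delta)$.
\end{proof}

\begin{example}
For $w=X_1X_2X_1^{-1}X_2^{-1}$ and trivial $\alpha_j$, the four tuples are
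\[
A_1=(v_1,v_2),\quad B_1=(v_0,v_3),\quad A_2=(v_2,v_3),\quad B_2=(v_1,v_4).
\]
Other automorphisms only apply a fixed permutation of $\Delta$ to each entry. The resulting bound is $\p_w(G)\leq o_2(G,\Delta)^2/|\Delta|^{1/2}$.
\end{example}

\section{On orbits of nonabelian finite simple groups}\label{sec3}

\subsection{The main result of this section}

It remains to find large sets on which there are few orbits of tuples.

\begin{stheorem}\label{orbitTheo}
The following hold:
\begin{enumerate}
\item If $S=\Alt_n$ with $n\geq2^{10dl}$, then $\theta_w(S,\Delta)\leq n^{-n/(4l)}$ for some $\Aut(S)$-set $\Delta$.
\item If $S$ is a simple classical group with natural module $\IF_q^n$ and $n\geq18l^2$, then $\theta_w(S,\Delta)\leq q^{-n^2/(144l^2)}$ for some $\Aut(S)$-set $\Delta$.
\end{enumerate}
\end{stheorem}

\subsection{First part of the proof: Alternating groups}

\begin{proof}[Proof of Theorem \ref{orbitTheo}(1)]
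Put $k:=\lfloor n^{1/l}\rfloor\geq n^{1/l}/2$, and let $\Delta$ be the set of all $k^n$ colorings of $\{1,\ldots,n\}$ with $k$ colors. Since $n\geq7$, we have $\Aut(S)=\Sym_n$, and this group acts on $\Delta$.

For $m\leq l$, an element of $\Delta^m$ is a coloring with $k^m\leq n$ colors. Its $\Sym_n$-orbit is determined by how often each color is used, and it splits into at most two $\Alt_n$-orbits. Hence
\[
o_m(S,\Delta)\leq2\binom{n+k^m-1}{n}\leq4^n.
\]
As $n^{1/(4l)}\geq2^{5d/2}\geq2^{2d+1/2}$, we obtain
\[
\theta_w(S,\Delta)\leq(4^dk^{-1/2})^n\leq(2^{2d+1/2}n^{-1/(2l)})^n\leq n^{-n/(4l)}.\qedhere
\]
\end{proof}

\subsection{Second part of the proof: Classical groups}

Let $V=\IF_q^n$ with $n\geq18$. The group $S$ is the quotient modulo scalars of a group $\tilde S$, which is one of $\SL(V)$, $\SU(V)$, $\Sp(V)$ and $\Omega(V)$. In the unitary case, $q$ is a square. Outside the linear case, $V$ carries a nondegenerate Hermitian, alternating or symmetric form $\beta$, which in the orthogonal case is the polarization of a quadratic form $Q$. (Odd-dimensional orthogonal groups in characteristic $2$ are regarded as symplectic groups.) We use three standard facts; see \cite[\S2.1]{KL90}, in particular Theorem 2.1.4 there.
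\begin{enumerate}
\item[(a)] Outside the linear case, $\Aut(S)$ is the group of semilinear similarities of $V$ modulo scalars. In the linear case, it is $\mathrm{P\Gamma L}(V)$ extended by the inverse-transpose automorphism. Thus $\Aut(S)$ acts on the subspaces of $V$, extending the natural action of $S$. Here the inverse-transpose automorphism sends a subspace to its orthogonal complement for the standard dot product.
\item[(b)] Outside the linear case, the index of $\tilde S$ in the full isometry group $I$ of $V$ is at most $\max\{4,\sqrt q+1\}\leq q^2$.
\item[(c)] (Witt's lemma.) Outside the linear case, every linear bijection between two subspaces of $V$ that preserves $\beta$, and also $Q$ in the orthogonal case, extends to an element of $I$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{orbitTheo}(2)]
Put $k:=\lfloor n/(18l^2)\rfloor\geq n/(36l^2)$. Let $\Delta$ consist of all subspaces of $V$ of dimension $k$, together with those of codimension $k$ in the linear case. By (a), this is an $\Aut(S)$-set. Counting graphs of linear maps $\IF_q^k\rightarrow\IF_q^{n-k}$ gives $|\Delta|\geq q^{k(n-k)}$. Let $1\leq m\leq l$ and $s:=km<n$. We claim that
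\begin{equation}\label{orbitEq}
o_m(S,\Delta)\leq q^{4s^2}.
\end{equation}

Suppose first that $S$ is not linear. After choosing bases, it suffices to bound the number of $\tilde S$-orbits on tuples $(u_1,\ldots,u_s)\in V^s$. By (c), the $I$-orbit of such a tuple is determined by two pieces of data:
\begin{itemize}
\item the space of linear relations among the $u_i$, which is a subspace of $\IF_q^s$;
\item the matrix $(\beta(u_i,u_j))_{i,j}$, with its diagonal entries replaced by the $Q(u_i)$ in the orthogonal case.
\end{itemize}
There are at most $q^{s^2}$ possibilities for each. By (b), we get $o_m(S,\Delta)\leq q^{2s^2+2}\leq q^{4s^2}$.

Now suppose that $S$ is linear. Given a tuple in $\Delta^m$, let $U$ be the sum of its entries of dimension $k$, and let $W$ be the intersection of its entries of codimension $k$ (an empty sum is $0$ and an empty intersection is $V$). Then $\dim U+\codim W\leq s$, so $W$ contains a subspace $V_2$ of dimension $n-s$ with $U\cap V_2=0$. Choose $V_1\supseteq U$ with $V=V_1\oplus V_2$. The group $\SL(V)$ is transitive on decompositions with these dimensions. Hence, for one fixed such decomposition, every orbit contains a tuple each of whose entries is a subspace of dimension $k$ in $V_1$ or the preimage of a subspace of codimension $k$ in $V/V_2$. Both $V_1$ and $V/V_2$ have dimension $s$, which leaves at most $2q^{ks}$ possibilities per entry. So $o_m(S,\Delta)\leq2^mq^{s^2}\leq q^{4s^2}$, and Formula (\ref{orbitEq}) is proved.

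Finally, using $\sum_im_i^2\leq l^2$ and $kl^2\leq n/18$, we find that
\[
\log_q\theta_w(S,\Delta)\leq-\frac{k(n-k)}{2}+4k^2l^2\leq-\frac{kn}{2}+\frac92k^2l^2\leq-\frac{kn}{4}\leq-\frac{n^2}{144l^2}.\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{mainTheo} and \ref{borsTheo}}\label{sec4}

\begin{proof}[Proof of Theorem \ref{mainTheo}]
Apply Lemma \ref{mainLem}(2) to the sets given by Theorem \ref{orbitTheo}, and note that $|S|\leq n^n$ in the alternating case and $|S|\leq q^{n^2}$ in the classical case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{borsTheo}]
In each part, we assume that the first term of the maximum is exceeded and show that the second is not.

For (1): Let $S=\Alt_n$ with $|S|>\lceil256l^{16}\e^{16M'l-2}\rceil!$. Since $M'\geq l\geq d$, we have $n>\e^{14l^2}>2^{10dl}$. Theorem \ref{mainTheo}(1) gives $\rho\leq|S|^{-1/(4l)}$, whence $|S|\leq\rho^{-4l}\leq\rho^{-16M'}$.

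For (2): Let $r>72(l+1)^2l^2$. Then $r>8$, so $S$ is classical, and its natural module has dimension $n\geq r>18l^2$. Theorem \ref{mainTheo}(2) gives $\rho\leq2^{-r^2/(144l^2)}$, whence
\[
r^2\leq144l^2\log_2(\rho^{-1})\leq72(l+1)^2l^2\log_2(\rho^{-1}).\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec5}

The same argument can handle all the relevant composition factors at once. The following may be compared with \cite[Theorem 1.8]{LS18}, which concerns a single chief factor and includes groups of bounded rank, but has unspecified constants.

\begin{theorem}
Let $G$ be a finite group with $\p_w(G)\geq\rho>0$. Consider those composition factors of $G$, counted with multiplicity, that are alternating of degree at least $2^{10dl}$ or classical of dimension at least $18l^2$. The product of their orders is at most $\rho^{-144l^2}$.
\end{theorem}

\begin{proof}
Let $1=G_0<\cdots<G_p=G$ be a maximal chain of characteristic subgroups. If $G_u/G_{u-1}\cong S^t$ with $S$ as in the statement, let $\Delta_u$ be the $\Aut(G)$-set $\Delta^t$ from the proof of Lemma \ref{mainLem}(2), with $\Delta$ given by Theorem \ref{orbitTheo}. Otherwise, let $\Delta_u$ be a single point.

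The group $G_u$ acts trivially on $\Delta_{u+1},\ldots,\Delta_p$. Given an element of $\Delta_1^m\times\cdots\times\Delta_p^m$, we can therefore use $G_p,G_{p-1},\ldots,G_1$ in turn to move its components to fixed orbit representatives, without disturbing those already moved. Thus the number of $G$-orbits on this product is at most the product over $u$ of the numbers of $G_u$-orbits on $\Delta_u^m$. Lemma \ref{mainLem}(1), applied to $\Delta_1\times\cdots\times\Delta_p$, now gives $\rho\leq\prod_S|S|^{-1/(144l^2)}$, where $S$ runs through the factors in the statement.
\end{proof}

The exponent $1/(4l)$ in Theorem \ref{mainTheo}(1) cannot be improved by more than a factor of $4$. Indeed, let $w=X_1^l$ and let $n$ be a multiple of $2l$. The permutations consisting of $n/l$ cycles of length $l$ are even, and counting them gives
\[
\p_w(\Alt_n)\geq\frac{2}{l^{n/l}(n/l)!}\geq n^{-n/l}=|\Alt_n|^{-(1+o(1))/l}\qquad(n\to\infty).
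\]

We make no such claim for Theorem \ref{mainTheo}(2). For the fiber of the identity under an ordinary word map on a classical group, an exponent of order $1/l$ is known \cite[Theorem 4]{LiS19}. Groups of Lie type of bounded rank, which Theorem \ref{borsTheo} does not restrict, are treated by algebro-geometric methods in \cite{LS18}.

\end{document}
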